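\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{LATTICE ISOMORPHISMS, MORITA EQUIVALENCE AND SIMILARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two unital $w^*$ closed operator algebras, reflexive or not, are spatially Morita
equivalent if and only if the invariant projection lattices of their infinite ampliations are
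equivariantly isomorphic. We determine which isomorphisms give a weak* Morita equivalence and which
give a TRO equivalence. On separable spaces the former are those which are stably implemented by
invertible operators arbitrarily close to unitaries. We also classify separably acting commutative
subspace lattices up to similarity: a lattice isomorphism is implemented by an invertible operator
if and only if it preserves multiplicity on Boolean intervals, and the operator can then be chosen
with condition number arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cl A\subset B(H_1)$ and $\cl B\subset B(H_2)$ be unital $w^*$ closed algebras. A
\textbf{spatial Morita context} for them is a pair of $w^*$ closed spaces
$\cl U\subset B(H_1,H_2)$, $\cl V\subset B(H_2,H_1)$ with
$$\cl{BUA}\subset\cl U,\quad \cl{AVB}\subset\cl V,\quad
\cl A=span(\cl{VU})^{-w^*},\quad \cl B=span(\cl{UV})^{-w^*}.$$
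If such a pair exists the algebras are \textbf{spatially Morita equivalent}. They are
\textbf{TRO equivalent} if $\cl A=span(\cl M^*\cl{BM})^{-w^*}$ and $\cl B=span(\cl{MAM}^*)^{-w^*}$
for some ternary ring of operators (TRO) $\cl M$.

Eleftherakis proved that reflexive algebras $\cl A,\cl B$ are TRO equivalent exactly when some
isomorphism of $\Lat(\cl A)$ onto $\Lat(\cl B)$ extends to a $*$ isomorphism of the von Neumann
algebras which these lattices generate \cite[Theorem 3.3]{ele}. Our purpose is to find what this
theorem becomes when both the reflexivity of the algebras and the extendability of the isomorphism
are dropped.

Answers are known for special classes. For CSL algebras, lattice isomorphism amounts to spatial
Morita equivalence \cite[Theorem 4.3]{ele}. For nest algebras it even gives weak* Morita equivalence
in the sense of Blecher and Kashyap \cite{bk}, as was shown in \cite{nest}. The deepest result of
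this kind is Davidson's similarity theorem \cite{dav}, which followed work of Andersen \cite{and}
and Larson \cite{lar}: an isomorphism of separably acting nests which preserves the dimensions of
the atoms is implemented by an invertible operator close to a unitary. Approximate unitary
equivalence was extended by Arveson to certain lattices arising from ordered groups \cite{arv2},
and by Davidson and Pitts to completely distributive CSL's \cite{dp}. Pitts obtained similarity
theorems for small perturbations of CSL algebras \cite{pit}. For the more rigid isometric theory see
\cite{ep} and \cite{kmwy}.

For general algebras we use the lattice $\cl L(\cl A)=\Lat(\cl A\otimes I_{\ell^2})$, on which
$B(\ell^2)$ acts by taking closed images. We show (section 3) that
\begin{itemize}
\item[(1)] spatial Morita contexts correspond bijectively to the lattice isomorphisms
$\phi:\cl L(\cl A)\to\cl L(\cl B)$ which respect this action.
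\end{itemize}
The proof also shows that every subspace lattice has property (p) of Shulman and Todorov
\cite{st}. This settles the case of the lattice tensor product problem in which one algebra
consists of the scalars, recorded as open in \cite{pt}. In particular, if $\cl A$ is reflexive then
$\cl L(\cl A)$ is generated by $\Lat(\cl A)$ and the projections of $\ell^2$. In section 4 we prove
that
\begin{itemize}
\item[(2)] $\phi$ gives a weak* Morita equivalence if and only if it extends to a $*$ isomorphism of
the $C^*$-algebras generated by the $w^*$ closed convex hulls of the lattices, mapping one hull
homeomorphically onto the other;
\item[(3)] $\phi$ comes from a TRO equivalence if and only if it extends to a $*$ isomorphism of the
generated von Neumann algebras.
\end{itemize}
Statement (3) is the nonreflexive form of \cite[Theorem 3.3]{ele} and follows by the methods of that
paper, while (1) and (2) need different ones. On separable spaces the condition in (2) holds if and
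only if the context is implemented, after infinite ampliation, by invertible operators $S$ with
$\|S\|\|S^{-1}\|$ arbitrarily close to $1$.

In section 5 we turn to separably acting CSL's. Here no hypothesis on the lattice isomorphism is
needed for weak* Morita equivalence, and we find exactly when the ampliation can be removed. The
result is a similarity theorem for all such lattices:
\begin{itemize}
\item[(4)] an isomorphism of CSL's is implemented by an invertible operator if and only if it
preserves multiplicity on every interval which is a Boolean algebra. In that case it is implemented
by invertible operators arbitrarily close to unitaries.
\end{itemize}
Neither complete distributivity nor hyperreflexivity is assumed, and the algebras need not contain
any nonzero compact operator.

Some of our tools have older relatives. The partition of the identity in Proposition \ref{factor}
plays the part of the quasicentral approximate units in \cite{and}, \cite{arv2}. It is built from
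roots which are nearly positive, a device used by Blecher and Read \cite{br}. Theorem \ref{absorb}
is an Eilenberg swindle, and Lemma \ref{interp} is an approximate analogue of Hopenwasser's theorem
on the equation $Tx=y$ \cite{hop}.

\bigskip

We now fix our terminology. Projections are identified with their ranges, and $[\,\cdot\,]$ denotes
the closed linear span of a set of vectors. A \textbf{lattice} of projections is required to be
complete and to contain $0$ and $I$. A \textbf{CSL} is a lattice of commuting projections. A
\textbf{lattice isomorphism} is a bijection preserving order in both directions. We write
$H^\infty$ and $X^\infty$ for the direct sum of countably many copies of a space $H$ or an
operator $X$.

Throughout, $K=\ell^2$. When they act on $H\otimes K$, we abbreviate $T\otimes I$ to $T$ and
$I\otimes c$ to $c$. Every normal functional on $B(H)$ is a vector functional on $H\otimes K$, so
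a unital $w^*$ closed algebra satisfies
\begin{equation}\label{ref}
\cl A=\{T: T\otimes I\in\Alg(\cl L(\cl A))\},\qquad \cl L(\cl A)=\Lat(\cl A\otimes I_K).
\end{equation}

A spatial Morita context is a \textbf{weak* Morita context} if $I_{H_1}$ is a strong limit of
products $VU$, where $V$ is a contractive row over $\cl V$ and $U$ a contractive column over
$\cl U$, and the same holds for $I_{H_2}$ with $\cl U,\cl V$ interchanged. It makes no difference
whether the rows and columns are finite or countable, or whether the limit is strong or $w^*$. So
this agrees with the notion of \cite{bk}, by Theorem 3.3 of that paper. A TRO $\cl M$ is
\textbf{essential} if the $w^*$ closed spans of $\cl M^*\cl M$ and $\cl{MM}^*$ contain the
identities.

We shall use the following known results.

\begin{theorem}\label{known}
(i) \cite{arv} A separably acting CSL $\cl S$ satisfies $\Lat(\Alg(\cl S))=\cl S$.

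(ii) \cite[Proposition 2.1]{ele} The algebras $\cl A,\cl B$ are TRO equivalent if and only if
$\cl M^*\cl{BM}\subset\cl A$ and $\cl{MAM}^*\subset\cl B$ for some essential TRO $\cl M$. Any such
$\cl M$ implements the equivalence.

(iii) \cite[Lemma 3.1]{ele} If $\theta$ is a $*$ isomorphism of von Neumann algebras, the operators
$T$ with $TX=\theta(X)T$ for all $X$ form an essential TRO.

(iv) \cite{fan} Let $C,D$ be convex sets with $D$ compact. If $F:C\times D\to\mathbb R$ is affine in
each variable and continuous in the second, then $\inf_C\max_DF=\max_D\inf_CF$.
\end{theorem}

\section{Almost unitary equivalence of projections}

In this section $\cl D\subset B(H)$ is a unital $w^*$ closed algebra. If $T$ is a contraction
leaving $L$ invariant, then $L^\bot TL^\bot=L^\bot T$. Hence for every vector $x$
\begin{equation}\label{unif}
\|(I-T)L^\bot x\|^2\le 2\,\re\ip{(I-T)L^\bot x}{L^\bot x}\le 2\|x\|\,\|x-Tx\|.
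\end{equation}
It will be important that the last bound does not depend on $L$.

\begin{definition}
Let $e,f$ be projections in $\cl D$. We write $e\prec f$ if $e$ is a strong limit of products $VU$
of contractions $U\in f\cl De$, $V\in e\cl Df$. We write $e\approx f$ if for every $\eps>0$ there
are $S\in f\cl De$ and $S'\in e\cl Df$ of norm at most $1+\eps$ with $S'S=e$ and $SS'=f$.
\end{definition}

Clearly $\approx$ is an equivalence relation. Let $(e_j)$ and $(f_j)$ each be a countable family of
mutually orthogonal projections. Taking direct sums, we see that $e_j\prec f_j$ for all $j$ implies
$\sum e_j\prec\sum f_j$, and likewise for $\approx$.

\begin{lemma}\label{functions}
For $0<\delta<1$ there are functions $c,s$ in the disc algebra such that $c^2+s^2=1$, $s(1)=0$ and
$$|c(z)|^2+|s(z)|^2\le1+\delta,\qquad |(1-z)c(z)^2|\le\delta\qquad(|z|\le1).$$
\end{lemma}
\textbf{Proof} For small $\alpha>0$ put
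$$h(z)=\Big(\frac{1-z}2\Big)^\alpha,\qquad c=\cos\frac{\pi h}2,\qquad s=\sin\frac{\pi h}2.$$
Then $h(1)=0$ and $|\mathrm{Im}\,h|\le\alpha\pi/2$, so
$|c|^2+|s|^2=\cosh(\pi\,\mathrm{Im}\,h)\le1+\delta$ when $\alpha$ is small. This also gives the
second inequality where $|1-z|\le\delta/2$. On the rest of the disc $h\to1$ uniformly as
$\alpha\to0$, and so $c\to0$ uniformly there. $\qquad\Box$

\begin{proposition}\label{factor}
Suppose that $H$ is separable. Let $f_1,f_2,\dots$ be mutually orthogonal projections in $\cl D$
with sum $f$, and let $e\prec f_k$ for all $k$. Then for every $\eps>0$ there are $U\in f\cl De$ and
$V\in e\cl Df$ of norm at most $1+\eps$ such that $VU=e$.
\end{proposition}
\textbf{Proof} Fix $0<\delta<1$ and choose $\delta_k>0$ with $\prod(1+\delta_k)\le1+\delta$ and
$(1+\delta)\sum\delta_k\le\delta$. Let $c_k,s_k$ be the functions of Lemma \ref{functions} for
$\delta_k$, and let $(x_j)$ be dense in $eH$. The functional calculus below is taken in the algebra
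$e\cl De$, whose unit is $e$.

Put $l_0=r_0=e$. We choose contractions $U_k\in f_k\cl De$, $V_k\in e\cl Df_k$ inductively and set
$$T_k=V_kU_k,\qquad C_k=c_k(T_k),\qquad S_k=s_k(T_k),$$
$$a_k=C_kr_{k-1},\qquad r_k=S_kr_{k-1},\qquad b_k=l_{k-1}C_k,\qquad l_k=l_{k-1}S_k.$$
If contractions $T\in e\cl De$ tend strongly to $e$, then $s_k(T)$ tends strongly to $s_k(1)e=0$, by
polynomial approximation. So we can make the choice in such a way that $\|r_kx_j\|<1/k$ for
$j\le k$.

Dilating $T_k$ to a unitary, we obtain
$$C_k^*C_k+S_k^*S_k\le(1+\delta_k)e,\quad C_kC_k^*+S_kS_k^*\le(1+\delta_k)e,\quad
\|C_k(e-T_k)C_k\|\le\delta_k.$$
Since also $C_k^2+S_k^2=e$, induction on $n$ gives
$$\sum_{k\le n}a_k^*a_k+r_n^*r_n\le(1+\delta)e,\qquad
\sum_{k\le n}b_kb_k^*+l_nl_n^*\le(1+\delta)e,$$
$$\sum_{k\le n}b_ka_k+l_nr_n=e.$$
In particular $(r_n)$ and $(l_n)$ are bounded. Thus $r_n\to0$ strongly and $\sum b_ka_k=e$.

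As the $f_k$ are orthogonal, $U=\sum U_ka_k$ and $V_0=\sum b_kV_k$ define elements of $f\cl De$ and
$e\cl Df$ of norm at most $(1+\delta)^{1/2}$, and
$$\|e-V_0U\|=\Big\|\sum_kl_{k-1}C_k(e-T_k)C_kr_{k-1}\Big\|\le(1+\delta)\sum_k\delta_k\le\delta.$$
So $V_0U$ is invertible in $e\cl De$. Put $V=(V_0U)^{-1}V_0$ and take $\delta$ small.
$\qquad\Box$

\begin{theorem}\label{absorb}
Suppose that $H$ is separable and that $e,f\in\cl D$ are orthogonal projections. If $f$ majorises a
sequence of mutually orthogonal projections $f_k\in\cl D$ with $e\prec f_k$ for all $k$, then
$e+f\approx f$.
\end{theorem}
\textbf{Proof} Split $(f_k)$ into infinitely many subsequences and apply Proposition \ref{factor} to
each. The resulting operators $U_i$ have mutually orthogonal ranges, and so do the $V_i^*$. Also
$V_iU_j=\delta_{ij}e$. Thus the row $U=(U_i):(eH)^\infty\to fH$ and the column $V=(V_i)$ have norm
at most $1+\eps$, and $VU=I$. Moreover
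\begin{equation}\label{adj}
(U-V^*)^*(U-V^*)=U^*U+VV^*-2I\le2((1+\eps)^2-1)I.
\end{equation}
Let $R$ be the unilateral shift of $(eH)^\infty$ and put
$$S=(f-UV)+URV+U_1,\qquad S'=(f-UV)+UR^*V+V_1.$$
Then $S\in f\cl D(e+f)$ and $S'\in(e+f)\cl Df$. Using $VU=I$, $ef=0$, $R^*R=I$ and the fact that
$I-RR^*$ is the projection onto the first coordinate, we find $S'S=e+f$ and $SS'=f$. As $\eps\to0$
these operators stay bounded, and $\|S^*-S'\|\to0$ by (\ref{adj}). Hence $S^*S\to e+f$ and
$S'^*S'\to f$ in norm, which gives the required bounds. $\qquad\Box$

\medskip

The relation $\prec$ will be verified by means of the next two lemmas. Let $\cl X(\cl D)$ be the set
of compressions to $H$ of the projections $M^\bot$, where $M\subset H\oplus(H\otimes K)$ is
invariant under $a\oplus(a\otimes I)$ for all $a\in\cl D$. Such a compression satisfies
$\ip{Xx}x=\mathrm{dist}(x\oplus0,M)^2$, and therefore
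\begin{equation}\label{super}
0\le X\le I,\qquad a^*Xa\le X\quad\text{for all contractions }a\in\cl D.
\end{equation}
Applying this to a unitary and its inverse, we see that $X$ commutes with $\cl D\cap\cl D^*$.

\begin{lemma}\label{interp}
Let $\xi\in H$ and $\eta=(\eta_i)\in H^\infty$ be unit vectors such that
$$\ip{X^\infty\eta}\eta\le\ip{X\xi}\xi+\delta\quad\text{for all }X\in\cl X(\cl D).$$
Then there is a contractive column $a=(a_i)$ over $\cl D$ with $\ip{a\xi}\eta\ge1-2\delta$.
\end{lemma}
\textbf{Proof} Consider the functional $a\mapsto\ip{a\xi}\eta$ on the $w^*$ closed space of bounded
columns over $\cl D$. It attains its norm, so it suffices to show that any number $\gamma$ larger
than this norm satisfies $\gamma\ge1-2\delta$. The functional has a normal extension to
$B(H,H^\infty)$ of norm less than $\gamma$. So there are $\xi',\eta_i'\in H\otimes K$ with
$\|\xi'\|^2\le\gamma$, $\sum\|\eta_i'\|^2\le\gamma$ and
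$$\ip{a\xi}{\eta_i}=\ip{(a\otimes I)\xi'}{\eta_i'}\quad\text{for all }a\in\cl D\text{ and all }i.$$
Let $M$ be the invariant subspace generated by $\xi\oplus\xi'$, and let $X$ be the compression of
$M^\bot$. The vectors $\eta_i\oplus(-\eta_i')$ lie in $M^\bot$. Put $t=1/(1+\gamma)$. Comparing
$\xi\oplus0$ with $t(\xi\oplus\xi')$, and $\eta_i\oplus0$ with $t(\eta_i\oplus(-\eta_i'))$, we see
that both $\ip{X\xi}\xi$ and $\sum\ip{(I-X)\eta_i}{\eta_i}$ are at most
$$(1-t)^2+t^2\gamma=\gamma/(1+\gamma).$$
Hence $\delta\ge(1-\gamma)/(1+\gamma)$, and so $\gamma\ge1-2\delta$. $\qquad\Box$

\begin{lemma}\label{minimax}
Let $\cl K$ be a $w^*$ compact convex set of selfadjoint operators which contains $0$ and commutes
with a projection $g\neq0$. Let $\xi$ be a unit vector. Suppose that for $X,X'\in\cl K$ and
$t\in\mathbb R$
$$(X-X')g\ge tg\quad\Rightarrow\quad\ip{(X-X')\xi}\xi\ge t.$$
Then for every $\delta>0$ there is a normal state $\rho$ with $\rho(g)=1$ and
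$|\rho(X)-\ip{X\xi}\xi|\le\delta$ for all $X\in\cl K$.
\end{lemma}
\textbf{Proof} Put $F(\rho,Y)=\rho(Y)-\ip{Y\xi}\xi$, where $\rho$ is a normal state with $\rho(g)=1$
and $Y\in\cl K-\cl K$. The hypothesis says that $\inf_\rho F(\rho,Y)\le0$ for each $Y$. By Theorem
\ref{known}(iv) some $\rho$ satisfies $F(\rho,Y)\le\delta$ for all $Y$. Take $Y=\pm X$.
$\qquad\Box$

\section{Lattice isomorphisms and spatial Morita equivalence}

In this section the Hilbert spaces $H,H_1,H_2$ are arbitrary. For a closed subspace $L$ of
$H\otimes K$ and $c\in B(K)$ we put
$$c\cdot L=[cL],\qquad c^{-1}L=\{x:cx\in L\}.$$

\begin{definition}
A lattice on $H\otimes K$ is \textbf{saturated} if it is closed under these two operations. A
lattice isomorphism $\phi$ between saturated lattices is \textbf{equivariant} if
$\phi(c\cdot L)=c\cdot\phi(L)$ for all $c$ and $L$.
\end{definition}

The lattices $\cl L(\cl A)$ are saturated. Our first result says that there are no others.

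\begin{theorem}\label{saturated}
Let $\cl L$ be a saturated lattice on $H\otimes K$ and let
$\cl C=\{T\in B(H):T\otimes I\in\Alg(\cl L)\}$. Then $\cl L=\cl L(\cl C)$.
\end{theorem}
\textbf{Proof} Since $\cl L$ is invariant under the unitaries of $K$, it has a well defined copy on
$H\otimes K'$ for every separable infinite dimensional space $K'$. We denote all these copies by
$\cl L$. They are preserved by closed images and preimages under operators $K'\to K''$, and hence by
direct sums.

Let $\xi,\zeta\in H\otimes K$ with $\zeta\perp\cl C\xi$. It suffices to find $L\in\cl L$ with
$\xi\in L$ and $\zeta\perp L$. Indeed, it then follows by taking infima that $[\cl C\xi]\in\cl L$,
and by taking suprema that $\cl L(\cl C)\subset\cl L$.

For a separable closed subspace $H_0\subset H$ let $C(H_0)$ be the set of contractions $T\in B(H)$
which map $L\cap(H_0\otimes K)$ into $L$ for all $L\in\cl L$. These sets are $w^*$ compact, they
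decrease as $H_0$ increases, and their intersection is the unit ball of $\cl C$. So for each $n$ the
inequality $|\ip{T\xi}\zeta|<1/n$ holds on one of them. We can therefore fix a separable $H_0$ with
$\xi\in H_0\otimes K$ and
\begin{equation}\label{local}
\ip{T\xi}\zeta=0\quad\text{for all }T\in C(H_0).
\end{equation}
We may assume that $[B(K)\xi]=H_0\otimes K$. For otherwise we choose a vector $\xi_0$ with this
property, work with $\xi\oplus\xi_0$ and $\zeta\oplus0$ in $H\otimes(K\oplus K)$, and at the end take
the closed image under the first coordinate projection.

The set $\cl Q=\{c^*L^\bot c:L\in\cl L,\ c\in B(K)\}$ contains $I$, and it is a convex cone because
$\cl L$ is closed under direct sums. Hence
$$\sigma(Y)=\inf\{\ip{X\xi}\xi:X\in\cl Q,\ X\ge Y\}$$
is a sublinear functional on the selfadjoint operators of $H\otimes K$. Let
$Y_0=\ip{\cdot}\zeta\zeta$. We claim that $\sigma(Y_0)=0$.

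By the Hahn--Banach theorem there is a linear functional $\omega\le\sigma$ with
$\omega(Y_0)=\sigma(Y_0)$. It is positive, since $\sigma(Y)=0$ for $Y\le0$. Its normal part is
dominated by $\omega$, agrees with $\omega$ on compact operators, and has the form
$Y\mapsto\sum\ip{Y\eta_i}{\eta_i}$. Thus
$$\sum_i|\ip{\eta_i}\zeta|^2=\sigma(Y_0),\qquad
\|L^\bot c\eta_i\|\le\|L^\bot c\xi\|\quad(L\in\cl L,\ c\in B(K)).$$
Taking $L=0$ we see that $c\xi\mapsto c\eta_i$ extends to a contraction on $H_0\otimes K$ which
commutes with $B(K)$. So it is the restriction of $T_i\otimes I$ for a contraction $T_i\in B(H)$.
The same inequality gives $\|L^\bot T_ix\|\le\|L^\bot x\|$ for $x\in H_0\otimes K$, so that
$T_i\in C(H_0)$. Since $\eta_i=T_i\xi$, the claim follows from (\ref{local}).

Now choose $L_n\in\cl L$ and $c_n\in B(K)$ with $c_n^*L_n^\bot c_n\ge Y_0$ and
$\|L_n^\bot c_n\xi\|\le2^{-n}$. The space
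$$M=\{(x,y_1,y_2,\dots)\in H\otimes K^\infty:c_nx-y_n\in L_n\text{ for all }n\}$$
is an intersection of preimages of the $L_n$, so it belongs to $\cl L$. Let $L\in\cl L$ be its
closed image under the first coordinate projection. The choice $y_n=L_n^\bot c_n\xi$ shows that
$\xi\in L$. For every element of $M$ we have
$$|\ip x\zeta|\le\|L_n^\bot c_nx\|\le\|y_n\|\to0,$$
and hence $\zeta\perp L$. $\qquad\Box$

\begin{corollary}\label{p}
Let $\cl S$ be a lattice on $H$ and let $\cl L$ be the smallest strongly closed lattice containing
all $L\otimes P$, where $L\in\cl S$ and $P$ is a projection on $K$. Then
$\cl L=\cl L(\Alg(\cl S))$.
\end{corollary}
\textbf{Proof} We only need to check that $\cl L$ is saturated. Let $w$ be an isometry of $K$. The
map $N\mapsto wNw^*$ is strongly continuous, preserves the lattice operations and sends generators
to generators. So it maps $\cl L$ into $\cl L$. Conversely, suppose that $wNw^*\in\cl L$, and choose
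unitaries $u_n\to w$ strongly. Then $u_n^*wNw^*u_n\to N$ weakly, hence strongly, and $N\in\cl L$.

Thus on $H\otimes(K\oplus K)$ each of $N\oplus0$ and $0\oplus N$ is in $\cl L$ exactly when $N$ is.
The graph $G(c)$ of $I\otimes c$ is a generator, and
\begin{align*}
0\oplus c\cdot N&=((N\oplus0)\vee G(-c))\wedge(0\oplus I),\\
c^{-1}N\oplus0&=(((I\oplus N)\wedge G(c))\vee(0\oplus I))\wedge(I\oplus0).\qquad\Box
\end{align*}

\medskip

Let $\phi:\cl L(\cl A)\to\cl L(\cl B)$ be an equivariant isomorphism. It preserves preimages as
well, because $c^{-1}L$ is the largest element $M$ of the lattice with $c\cdot M\le L$. Hence
$$\cl L_\phi=\{L\oplus\phi(L):L\in\cl L(\cl A)\}$$
is a saturated lattice on $(H_1\oplus H_2)\otimes K$. Put
\begin{align*}
\cl U_\phi&=\{T\in B(H_1,H_2):\phi(L)^\bot TL=0\text{ for all }L\in\cl L(\cl A)\},\\
\cl V_\phi&=\{T\in B(H_2,H_1):L^\bot T\phi(L)=0\text{ for all }L\in\cl L(\cl A)\}.
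\end{align*}
By (\ref{ref}) and Theorem \ref{saturated},
\begin{equation}\label{link}
\cl C_\phi=\begin{bmatrix}\cl A&\cl V_\phi\\ \cl U_\phi&\cl B\end{bmatrix}
\text{ is an algebra and }\cl L(\cl C_\phi)=\cl L_\phi.
\end{equation}

\begin{theorem}\label{spatial}
Two unital $w^*$ closed algebras $\cl A,\cl B$ are spatially Morita equivalent if and only if there
is an equivariant isomorphism $\phi:\cl L(\cl A)\to\cl L(\cl B)$. The map
$\phi\mapsto(\cl U_\phi,\cl V_\phi)$ is a bijection from the set of these isomorphisms onto the set
of spatial Morita contexts.
\end{theorem}
\textbf{Proof} Let $\phi$ be given and let $\xi\in H_1\otimes K$. By (\ref{link}) the space
$[\cl C_\phi\xi]=[\cl A\xi]\oplus[\cl U_\phi\xi]$ lies in $\cl L_\phi$, that is,
$\phi([\cl A\xi])=[\cl U_\phi\xi]$. Taking suprema we get $\phi(L)=[\cl U_\phi L]$ for all $L$, so
$\cl U_\phi$ determines $\phi$. In the same way $\phi^{-1}(M)=[\cl V_\phi M]$. It follows that
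$[\cl V_\phi\cl U_\phi\xi]=[\cl A\xi]$ for all $\xi$. So every normal functional which annihilates
$\cl V_\phi\cl U_\phi$ annihilates $\cl A$, and $\cl A=span(\cl V_\phi\cl U_\phi)^{-w^*}$. The
argument for $\cl B$ is symmetric.

Conversely, let $(\cl U,\cl V)$ be a context. Then $\phi(L)=[\cl UL]$ defines an order preserving
equivariant map $\cl L(\cl A)\to\cl L(\cl B)$, with inverse $M\mapsto[\cl VM]$. Clearly
$\cl U\subset\cl U_\phi$ and $\cl V\subset\cl V_\phi$. If $T\in\cl U_\phi$ then
$\cl{UV}T\subset\cl{UA}\subset\cl U$. Hence $\cl BT\subset\cl U$ and $T\in\cl U$. Similarly
$\cl V=\cl V_\phi$. $\qquad\Box$

\section{Weak* Morita equivalence and TRO equivalence}

We denote by $\cl K(\cl A)$ the $w^*$ closed convex hull of $\cl L(\cl A)$, equipped with the $w^*$
topology.

\begin{theorem}\label{weak}
Let $\cl A\subset B(H_1)$, $\cl B\subset B(H_2)$ be unital $w^*$ closed algebras and let
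$\phi:\cl L(\cl A)\to\cl L(\cl B)$ be an equivariant isomorphism. The following are equivalent:

(i) $(\cl U_\phi,\cl V_\phi)$ is a weak* Morita context.

(ii) $\phi$ extends to a $*$ isomorphism $C^*(\cl K(\cl A))\to C^*(\cl K(\cl B))$ which maps
$\cl K(\cl A)$ homeomorphically onto $\cl K(\cl B)$.

(iii) $\phi$ extends to an affine homeomorphism $\cl K(\cl A)\to\cl K(\cl B)$ which preserves order
in both directions.

\noindent If $H_1,H_2$ are separable, these conditions are also equivalent to:

(iv) For every $\eps>0$ there is an invertible $S:H_1^\infty\to H_2^\infty$ such that
$\|S\|\|S^{-1}\|<1+\eps$, the entries of $S$ lie in $\cl U_\phi$ and those of $S^{-1}$ lie in
$\cl V_\phi$.
\end{theorem}

Note that in (iv) we have $S(\cl A\bar\otimes B(\ell^2))S^{-1}=\cl B\bar\otimes B(\ell^2)$.

\medskip

\noindent\textbf{Proof} Let $p,q\in\cl C_\phi$ be the projections onto $H_1,H_2$, and let $\cl K$ be
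the $w^*$ closed convex hull of $\cl L_\phi$. By compactness, the restrictions of $\cl K$ to the two
summands are $\cl K(\cl A)$ and $\cl K(\cl B)$.

\medskip

\noindent\textbf{(i)$\Rightarrow$(ii)}\\
Let $U$ be a contractive column over $\cl U_\phi$, let $V$ be a contractive row over $\cl V_\phi$,
and put $T=VU$. For $L\in\cl L(\cl A)$ and $M=\phi(L)^\infty$ we have $M^\bot UL=0$ and
$MV^*L^\bot=0$. Hence $MU-UL=M(U-V^*)L^\bot$. Also $\|(U-V^*)y\|^2\le2\,\re\ip{(I-T)y}y$ for every
$y$. So (\ref{unif}) gives
$$\|(X_2^\infty U-UX_1)x\|^2\le2\|x\|\,\|x-Tx\|\qquad(x\in H_1\otimes K)$$
for $X_1\oplus X_2\in\cl L_\phi$. The inequality passes to convex combinations and $w^*$ limits, and
so it holds on $\cl K$.

Now let $V_tU_t\to I$ strongly. Then $\|U_tx\|\to\|x\|$ for all $x$. By the last inequality,
$Y_2^\infty U_t-U_tY_1\to0$ strongly whenever $Y_1\oplus Y_2$ is a polynomial in elements of
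$\cl K$. It follows that $\|Y_1\|\le\|Y_2\|$, and by symmetry the norms are equal. Thus both
restriction maps are isometric on $C^*(\cl K)$. They are continuous and injective on the compact set
$\cl K$, hence homeomorphisms there. This proves (ii).

\medskip

\noindent\textbf{(ii)$\Rightarrow$(iii)} is immediate.

\medskip

\noindent\textbf{(iii)$\Rightarrow$(i)}\\
The set $\cl K$ is now the graph of the extension of $\phi$. Let $X,X'\in\cl K$ and
$t=t_+-t_-\in[-1,1]$. The operators $(X+t_-I)/2$ and $(X'+t_+I)/2$ belong to $\cl K$. Comparing
them, we see that $(X-X')q\ge tq$ implies $(X-X')p\ge tp$. For $|t|>1$ this implication is trivial.
Fix a unit vector $\xi\in H_1\otimes K$ and $\delta>0$. Lemma \ref{minimax} gives a unit vector
$\eta\in(H_2\otimes K)^\infty$ with
$$|\ip{X^\infty\eta}\eta-\ip{X\xi}\xi|\le\delta\quad\text{for all }X\in\cl K.$$

By (\ref{link}), every $X\in\cl X(\cl C_\phi\otimes I_K)$ has the form $w^*M^\bot w$ with
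$M\in\cl L_\phi$ and $w$ an isometry of $K$. Since $w$ is a strong limit of unitaries, $w^*Mw$ is a
weak limit of elements of $\cl L_\phi$. So $I-X\in\cl K$. In the same way
$\cl X(\cl C_\phi^*\otimes I_K)\subset\cl K$. Therefore Lemma \ref{interp} applies to $\xi,\eta$ for
both algebras. Multiplying the entries it provides by $q$ on the left and by $p$ on the right, we
obtain a contractive column $U$ over $\cl U_\phi$ and a contractive row $V$ over $\cl V_\phi$ with
$$\ip{U\xi}\eta\ge1-2\delta,\qquad\ip{V^*\xi}\eta\ge1-2\delta.$$
Then $\|U\xi-\eta\|\le2\sqrt\delta$ and $\|V\eta-\xi\|\le2\sqrt\delta$, so
$\|VU\xi-\xi\|\le4\sqrt\delta$. As $\xi\in H_1\otimes K$ and $\delta$ were arbitrary, $I_{H_1}$ is a
strong limit of such products. The same argument applies to $I_{H_2}$.

\medskip

\noindent\textbf{(i)$\Rightarrow$(iv)}\\
We work in $\cl D=\cl C_\phi\bar\otimes B(\ell^2)$. For $J\subset\mathbb N$ let $P_J$ be the
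projection onto $\ell^2(J)$. By (i), $p\otimes P_{\{n\}}\prec q\otimes P_J$ for all $n$ and all
infinite $J$. Splitting $J$ into infinitely many infinite sets and adding, we get
$p\otimes I\prec q\otimes P_J$. Theorem \ref{absorb} now gives $I\approx q\otimes I$. By symmetry
$I\approx p\otimes I$. So $p\otimes I\approx q\otimes I$, which is (iv).

\medskip

\noindent\textbf{(iv)$\Rightarrow$(i)}\\
The first row $V$ of $S^{-1}$ and the first column $U$ of $S$ satisfy $VU=I_{H_1}$ and
$\|V\|\|U\|<1+\eps$. Normalise them and let $\eps\to0$. The same works for $I_{H_2}$. $\qquad\Box$

\medskip

We complete the picture with the nonreflexive form of \cite[Theorem 3.3]{ele}. Observe that
$\cl L(\cl A)''=(\cl A\cap\cl A^*)'\bar\otimes B(K)$.

\begin{theorem}\label{tro}
Two unital $w^*$ closed algebras $\cl A,\cl B$ are TRO equivalent if and only if some equivariant
isomorphism $\phi:\cl L(\cl A)\to\cl L(\cl B)$ extends to a $*$ isomorphism
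$\cl L(\cl A)''\to\cl L(\cl B)''$.
\end{theorem}
\textbf{Proof} Let $\cl M$ be an essential TRO as in Theorem \ref{known}(ii). The $w^*$ closed spans
of $\cl{MA}$ and $\cl{AM}^*$ form a spatial Morita context. Let $\phi$ be the corresponding
isomorphism. Since $\cl M\subset\cl U_\phi$ and $\cl M^*\subset\cl V_\phi$, each $T\in\cl M$
satisfies $TL=\phi(L)T$ for all $L$. Hence $TX_1=X_2T$ for all $X_1\oplus X_2\in\cl L_\phi''$. As
$\cl M$ is essential, $X_1=0$ if and only if $X_2=0$. So $X_1\mapsto X_2$ is the required extension.

Conversely, the operators intertwining such an extension form an essential TRO, by Theorem
\ref{known}(iii). For every projection $P$ on $K$ we have
$\phi(I\otimes P)=\phi(P\cdot I)=I\otimes P$. So this TRO has the form $\cl M\otimes I$, where
$\cl M\subset\cl U_\phi$ and $\cl M^*\subset\cl V_\phi$. Therefore $\cl M^*\cl{BM}\subset\cl A$ and
$\cl{MAM}^*\subset\cl B$, and Theorem \ref{known}(ii) applies. $\qquad\Box$

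\begin{remark}
The three relations characterised in Theorems \ref{spatial}, \ref{weak} and \ref{tro} are distinct.
For the first two see \cite[Example 3.1]{nest}. For the last two combine \cite[Remark 4.5]{ele} with
Corollary \ref{cslmorita} below. We do not know whether in Theorem \ref{weak}(ii) it is enough to
assume that $\phi$ extends to a $*$ isomorphism $C^*(\cl L(\cl A))\to C^*(\cl L(\cl B))$.
\end{remark}

\section{Similarity of CSL algebras}

From now on all Hilbert spaces are separable. An \textbf{interval} of a CSL $\cl S$ is a projection
$E=L-M$ with $M\le L$ in $\cl S$. A product of intervals is an interval, and the map $T\mapsto ETE$
is multiplicative on $\Alg(\cl S)$.

\begin{definition}
The interval $E=L-M$ is \textbf{Boolean} if for every $N\in\cl S$ there is $N'\in\cl S$ with
$N'E=E-NE$. Equivalently, $\{N\in\cl S:M\le N\le L\}$ is a Boolean algebra.

A lattice isomorphism $\phi:\cl S_1\to\cl S_2$ \textbf{preserves multiplicity} if for every Boolean
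interval $L-M$ of $\cl S_1$ there is a unitary $W$ from the range of $L-M$ onto the range of
$\phi(L)-\phi(M)$ such that $WN=\phi(N)W$ for all $N\in\cl S_1$.
\end{definition}

If $E$ is Boolean then $\cl SE$ is a complete Boolean algebra of projections, so it is the whole
projection lattice of $\cl S''E$. Any lattice isomorphism carries Boolean intervals to Boolean
intervals, and thus induces $*$ isomorphisms between these abelian von Neumann algebras. The
condition above says that these isomorphisms preserve spectral multiplicity. The nonzero Boolean
intervals of a nest are its atoms, so for nests this is the condition in Davidson's theorem.

Until Theorem \ref{similarity} we fix a CSL $\cl L$ on $H$ and write $\cl D=\Alg(\cl L)$,
$\cl Z=\cl L''$. Thus $\cl Z\subset\cl L'=\cl D\cap\cl D^*$. We regard $\cl Z$ as an $L^\infty$ space
and write $\{X>t\}$ and so on for spectral projections.

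We shall use the following observation twice. Let $\cl J\subset B(H)$ be a $\cl Z$-bimodule, and let
$X,Y\in\cl Z$ be positive operators with $T^*XT\le Y$ for all contractions $T\in\cl J$. Then
\begin{equation}\label{gap}
\{X\ge s'\}\,\cl J\,\{Y\le s\}=0\quad\text{whenever }0\le s<s'.
\end{equation}
Indeed, an operator $T$ of norm one in this space would satisfy $s'T^*T\le T^*XT\le sI$.

\begin{definition}
Let $e,g$ be projections in $\cl L'$. We say that $g$ \textbf{covers} $e$ if every interval $E$ of
$\cl L$ with $Eg=0$ satisfies $Ee=0$.
\end{definition}

\begin{lemma}\label{cover}
Suppose that $g$ covers $e$ and let $\xi\in eH$ be a unit vector.

(i) For every $\delta>0$ there is a unit vector $\eta\in gH$ with
$|\ip{L\eta}\eta-\ip{L\xi}\xi|\le\delta$ for all $L\in\cl L$.

(ii) If $eH=[\cl Z\xi]$ then $e\prec g$ in $\cl D$.
\end{lemma}
\textbf{Proof} (i) Let $\cl K$ be the set of $X\in\cl Z$ such that $0\le X\le I$ and
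$\{X>t\}\in\cl L$ for all $t$. It contains $\cl L$, and it is convex because
$$\{X+Y>t\}=\bigvee_{r\in\mathbb Q}\{X>r\}\{Y>t-r\}.$$
If $X_n\in\cl K$ and $X_n\to X$ strongly, we may pass to a subsequence which converges almost
everywhere. Then $\{X>t\}=\bigvee_{r>t}\bigvee_m\bigwedge_{n\ge m}\{X_n>r\}$. So $\cl K$ is strongly
closed and, being bounded and convex, $w^*$ compact.

Let $X,X'\in\cl K$ with $(X-X')g\ge tg$. The projection $\{X-X'<t\}$ is the supremum of the
intervals $\{X'>r-t\}\{X>r\}^\bot$, $r\in\mathbb Q$. Each of them annihilates $g$, and hence $e$. So
$(X-X')e\ge te$, and Lemma \ref{minimax} applies. Every normal state of the abelian von Neumann
algebra $\cl Zg$ is a vector state. We thus obtain a unit vector $\eta\in gH$ with
$|\ip{X\eta}\eta-\ip{X\xi}\xi|\le\delta$ for all $X\in\cl K$.

(ii) Let $X\in\cl X(\cl D)$. Then $X$ commutes with $\cl L'$, so $X\in\cl Z$. By (\ref{super}) and
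(\ref{gap}) the projections $\{X\le s\}$ are invariant under $\cl D$. By Theorem \ref{known}(i) they
lie in $\cl L$, and so $I-X\in\cl K$. Thus Lemma \ref{interp} applies to $\xi$ and
$(\eta,0,0,\dots)$, and also with $\xi$ and $\eta$ interchanged. It yields contractions
$U\in g\cl De$, $V\in e\cl Dg$ with $\ip{U\xi}\eta\ge1-2\delta$ and $\ip{V\eta}\xi\ge1-2\delta$.
Hence $\|VU\xi-\xi\|\le4\sqrt\delta$.

Let $\delta\to0$. By (\ref{unif}), $VUL^\bot\xi\to L^\bot\xi$ for all $L\in\cl L$. These vectors
span a dense subspace of $eH$, so $VU\to e$ strongly. $\qquad\Box$

\begin{proposition}\label{cslabsorb}
Let $e,f\in\cl L'$ be orthogonal projections. If $f$ majorises a sequence of mutually orthogonal
projections in $\cl L'$, each of which covers $e$, then $e+f\approx f$.
\end{proposition}
\textbf{Proof} Index the sequence as $(g_{k,j})_{k,j\ge1}$. Write $e=\sum_je_j$, where the $e_j$ are
projections onto mutually orthogonal cyclic subspaces of $\cl Z$. By Lemma \ref{cover} we have
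$e_j\prec g_{k,j}$. So $e\prec\sum_jg_{k,j}$ for every $k$, and Theorem \ref{absorb} applies.
$\qquad\Box$

\medskip

Let $b\in\cl Z$ be the supremum of the Boolean intervals of $\cl L$. Our next aim is to show that
$b^\bot$ has many disjoint covers.

\begin{lemma}\label{boolean}
(i) The projection $b$ is a sum of mutually orthogonal Boolean intervals.

(ii) If $w\in\cl Z$ is a projection and $wL\cl DL^\bot w=0$ for all $L\in\cl L$, then $w\le b$.
\end{lemma}
\textbf{Proof} (i) A projection of $\cl Z$ lying under a Boolean interval $E$ belongs to $\cl LE$,
and so is itself a Boolean interval. Hence any maximal orthogonal family of nonzero Boolean
intervals has sum $b$.

(ii) Put $L_1=\wedge\{L\in\cl L:L\ge w\}$ and $L_0=\vee\{L\in\cl L:Lw=0\}$. The interval
$E=L_1L_0^\bot$ majorises $w$. Given $L\in\cl L$, let $N=[\cl DL^\bot wH]$. This belongs to $\cl L$
by Theorem \ref{known}(i), and the hypothesis gives $Nw=L^\bot w$. Therefore $L\wedge N\le L_0$ and
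$L\vee N\ge L_1$, which means that $NE=E-LE$. So $E$ is Boolean. $\qquad\Box$

\medskip

Let $\cl F$ be a finite sublattice of $\cl L$ and let $0=L_0<\dots<L_m=I$ be a maximal chain in it.
The intervals $E_i=L_i-L_{i-1}$ are the minimal projections of $span(\cl F)$. Put
$$\cl J_{\cl F}=\{T\in\cl D:E_iTE_i=0\text{ for all }i\}.$$
This is a $w^*$ closed ideal of $\cl D$, and it increases with $\cl F$.

\begin{lemma}\label{shift}
Let $\xi\in b^\bot H$ be a unit vector and let $\gamma>0$. There are a finite sublattice $\cl F$ and
a contraction $T\in\cl J_{\cl F}$ with $\|T\xi-\xi\|<\gamma$.
\end{lemma}
\textbf{Proof} Otherwise there is $\delta>0$ such that $\re\ip{T\xi}\xi<1-2\delta$ for all $\cl F$
and all contractions $T\in\cl J_{\cl F}$. Consider the algebra
$$\cl D_{\cl F}=\begin{bmatrix}\cl D&0\\ \cl J_{\cl F}&\cl D\end{bmatrix}\subset B(H\oplus H).$$
The conclusion of Lemma \ref{interp} fails for the vectors $\xi\oplus0$ and $(0\oplus\xi,0,0,\dots)$,
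so some element of $\cl X(\cl D_{\cl F})$ violates its hypothesis. This element commutes with
$\cl L'\oplus\cl L'$. So it equals $Y_{\cl F}\oplus X_{\cl F}$ for positive contractions
$X_{\cl F},Y_{\cl F}\in\cl Z$. We have $\ip{(X_{\cl F}-Y_{\cl F})\xi}\xi>\delta$, and (\ref{super})
gives $T^*X_{\cl F}T\le Y_{\cl F}$ for all contractions $T\in\cl J_{\cl F}$.

Let $(X,Y)$ be a $w^*$ cluster point of the net $(X_{\cl F},Y_{\cl F})$. Then $T^*XT\le Y$ for all
contractions in $\cl J=\bigcup_{\cl F}\cl J_{\cl F}$, and $\ip{(X-Y)\xi}\xi\ge\delta$. So there are
$0\le s<s'$ for which
$$w=b^\bot\{X\ge s'\}\{Y\le s\}\neq0.$$
By (\ref{gap}) we have $w\cl Jw=0$. But $L\cl DL^\bot\subset\cl J$ for all $L\in\cl L$, so $w\le b$
by Lemma \ref{boolean}. This is a contradiction. $\qquad\Box$

\begin{lemma}\label{thin}
Let $\xi\in b^\bot H$ be a unit vector, let $\mu$ be a positive functional on $\cl Z$ and let
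$0<\delta<1$. There are a finite sum $z$ of mutually orthogonal intervals and a unit vector
$\xi'\in zH$ such that $\mu(z)\le\delta$ and
$$|\ip{L\xi'}{\xi'}-\ip{L\xi}\xi|\le2\delta\quad\text{for all }L\in\cl L.$$
\end{lemma}
\textbf{Proof} Choose successively $0<t<1$, $n\in\mathbb N$ and $\beta>0$ so that
$$3t\mu(I)\le\delta,\qquad \frac3{tn}\le\frac{\delta^2}4,\qquad
\frac{\beta+\sqrt{2\beta}}t\le\frac\delta2.$$
Take $\cl F$ and $T$ from Lemma \ref{shift} with $\gamma=\beta/n$. For $0\le k<n$ and $L\in\cl L$ we
then have, using (\ref{unif}),
\begin{equation}\label{powers}
\|T^k\xi-\xi\|\le\beta,\qquad\|T^kL^\bot\xi-L^\bot\xi\|\le\sqrt{2\beta}.
\end{equation}
With $L_i,E_i$ as above, put
$$B_i=\frac1n\sum_{k=0}^{n-1}T^{*k}E_iT^k.$$
Clearly $\sum_iB_i\le I$. Since $T\in\cl J_{\cl F}$, it maps $L_i$ into $L_{i-1}$. Hence
$$T^*L_{i-1}^\bot T\le L_i^\bot=L_{i-1}^\bot-E_i.$$
So $E_i\le L_{i-1}^\bot-T^*L_{i-1}^\bot T$, and telescoping gives $0\le B_i\le I/n$. Consequently
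$\sum_i\|B_i\xi\|^2\le1/n$.

Let $\theta_1,\dots,\theta_m$ be independent random variables with values in $\{0,1\}$ and mean $t$.
Put
$$z=\sum_i\theta_iE_i,\qquad h=t^{-1}z-I,\qquad
R=\frac1n\sum_{k=0}^{n-1}T^{*k}hT^k=\sum_i(t^{-1}\theta_i-1)B_i.$$
The coefficients in the last sum are independent, with mean $0$ and variance at most $1/t$. So the
expectation of $\|R\xi\|^2$ is at most $1/(tn)$, while that of $\mu(z)$ is $t\mu(I)$. By Markov's
inequality there is an outcome with $\|R\xi\|^2\le3/(tn)$ and $\mu(z)\le3t\mu(I)\le\delta$. We fix
it.

Since $\|h\|\le1/t$, it follows from (\ref{powers}) that $\ip{h\xi}{L^\bot\xi}$ differs by at most
$\delta/2$ from
$$\ip{R\xi}{L^\bot\xi}=\frac1n\sum_{k=0}^{n-1}\ip{hT^k\xi}{T^kL^\bot\xi}.$$
As $\|R\xi\|\le\delta/2$, we conclude that
$$|t^{-1}\ip{L^\bot z\xi}{z\xi}-\ip{L^\bot\xi}\xi|\le\delta\quad\text{for all }L\in\cl L.$$
For $L=0$ this reads $|t^{-1}\|z\xi\|^2-1|\le\delta$. So $\xi'=z\xi/\|z\xi\|$ has the required
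property. $\qquad\Box$

\begin{proposition}\label{disjoint}
If $g$ covers $I$, then $g$ majorises a sequence of mutually orthogonal projections in $\cl L'$,
each of which covers $b^\bot$.
\end{proposition}
\textbf{Proof} We may assume that $b\neq I$. Choose a unit vector $\xi\in b^\bot H$ which is
separating for $\cl Zb^\bot$. If $z$ is a sum of mutually orthogonal intervals then $zg$ covers $z$,
because products of intervals are intervals. We now use Lemma \ref{thin} with $\delta=2^{-k}$ and
$\mu=\sum_{j<k}\ip{\,\cdot\,\eta_j}{\eta_j}$, followed by Lemma \ref{cover}(i). This constructs
inductively projections $z_k\in\cl Z$ and unit vectors $\eta_k\in z_kgH$ such that
$$\|z_k\eta_j\|^2\le2^{-k}\quad(j<k),\qquad
|\ip{L\eta_k}{\eta_k}-\ip{L\xi}\xi|\le3\cdot2^{-k}\quad(L\in\cl L).$$
The projections $y_k=gz_k\prod_{m>k}z_m^\bot$ are mutually orthogonal, and
$$\|\eta_k-y_k\eta_k\|^2\le\sum_{m>k}\|z_m\eta_k\|^2\le2^{-k}.$$

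Let $J\subset\mathbb N$ be infinite and put $g_J=\sum_{k\in J}y_k$. Suppose that $E$ is an interval
with $Eg_J=0$. For $k\in J$ we have $\|E\eta_k\|^2\le2^{-k}$, and so $\|E\xi\|^2\le7\cdot2^{-k}$.
Hence $E\xi=0$, that is, $Eb^\bot=0$. Thus $g_J$ covers $b^\bot$. It remains to split $\mathbb N$
into infinitely many infinite sets. $\qquad\Box$

\medskip

We say that an invertible operator $S$ \textbf{implements} a lattice isomorphism $\phi$ if it maps
the range of $L$ onto the range of $\phi(L)$ for every $L$.

\begin{theorem}\label{similarity}
Let $\cl S_1,\cl S_2$ be CSL's on separable Hilbert spaces $H_1,H_2$ and let
$\phi:\cl S_1\to\cl S_2$ be a lattice isomorphism. The following are equivalent:

(i) $\phi$ preserves multiplicity.

(ii) For every $\eps>0$, $\phi$ is implemented by an invertible operator $S$ with
$\|S\|\|S^{-1}\|<1+\eps$.

(iii) $\phi$ is implemented by an invertible operator.

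(iv) For every $\eps>0$ there is a unitary $W$ with $\sup_{L\in\cl S_1}\|WLW^*-\phi(L)\|<\eps$.

(v) There is a unitary $W$ with $\sup_{L\in\cl S_1}\|WLW^*-\phi(L)\|<1/4$.
\end{theorem}
\textbf{Proof} We apply the preceding results to the CSL $\cl L=\{L\oplus\phi(L):L\in\cl S_1\}$. Let
$p,q\in\cl L'$ be the projections onto $H_1,H_2$. Each of them covers $I$, because $\phi$ is a
bijection. The Boolean intervals of $\cl L$ are the projections $E=E_1\oplus E_2$, where $E_1=L-M$
is a Boolean interval of $\cl S_1$ and $E_2=\phi(L)-\phi(M)$.

\medskip

\noindent\textbf{(i)$\Rightarrow$(ii)}\\
For every Boolean interval $E$ there is a partial isometry in $\cl L'$ from $pE$ onto $qE$. So
$pb\approx qb$, by Lemma \ref{boolean}(i). By Propositions \ref{disjoint} and \ref{cslabsorb} we
have $p+qb^\bot\approx p$ and $q+pb^\bot\approx q$. Therefore
$$p\approx p+qb^\bot=pb+b^\bot\approx qb+b^\bot=q+pb^\bot\approx q.$$
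An operator in $q\cl Dp$ with inverse in $p\cl Dq$ implements $\phi$, so (ii) holds.

\medskip

\noindent\textbf{(ii)$\Rightarrow$(iv)}\\
Scale $S$ so that $\|S\|,\|S^{-1}\|<1+\eps$, and let $S=W|S|$ be its polar decomposition. Then
$\|S-W\|<\eps$ and $\|S^{-1}-W^*\|<\eps$. Since $\phi(L)^\bot SL=0$ and $L^\bot S^{-1}\phi(L)=0$,
\begin{align*}
\|WL-\phi(L)W\|&=\max\{\|\phi(L)^\bot WL\|,\|L^\bot W^*\phi(L)\|\}\\
&\le\max\{\|S-W\|,\|S^{-1}-W^*\|\}.
\end{align*}

\noindent\textbf{(ii)$\Rightarrow$(iii)} and \textbf{(iv)$\Rightarrow$(v)} are immediate.

\medskip

For the two remaining implications fix a Boolean interval $E=E_1\oplus E_2$ as above. By polar
decomposition it suffices to find an invertible $W_0:E_1H_1\to E_2H_2$ with $W_0N=\phi(N)W_0$ for
all $N\in\cl S_1$.

\medskip

\noindent\textbf{(iii)$\Rightarrow$(i)}\\
Regard $S$ and $S^{-1}$ as elements of $\cl D$. Then $W_0=ESE$ has inverse $ES^{-1}E$. Moreover
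$E\cl DE\subset\cl L'$, because $E$ is Boolean.

\medskip

\noindent\textbf{(v)$\Rightarrow$(i)}\\
Let $d<1/4$ be the supremum in (v). For $N\in\cl S_1$ with $M\le N\le L$ put
$$u_N=2N-L-M,\qquad v_N=2\phi(N)-\phi(L)-\phi(M).$$
The operators $u_N\oplus v_N$ form an abelian group of symmetries of the range of $E$, and
$\|v_NW-Wu_N\|\le4d$. Let $W_0$ be the average of $v_NWu_N$ with respect to an invariant mean on
this group. Then $v_NW_0=W_0u_N$ for all such $N$, which gives the intertwining relations. Also
$\|W_0-WE_1\|\le4d$ and $\|W_0-E_2W\|\le4d$. So $W_0$ is bounded below on $E_1H_1$ and $W_0^*$ is
bounded below on $E_2H_2$. Hence $W_0$ is invertible. $\qquad\Box$

\medskip

The next corollary strengthens \cite[Theorem 4.3]{ele} on separable spaces. It also extends the
weak* Morita equivalence theorem of \cite{nest} to all separably acting CSL's.

\begin{corollary}\label{cslmorita}
For separably acting CSL algebras $\cl A,\cl B$ the following are equivalent:

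(i) $\Lat(\cl A)$ and $\Lat(\cl B)$ are isomorphic.

(ii) There is a spatial Morita context for $\cl A,\cl B$ which is a weak* Morita context.

(iii) For every $\eps>0$ there is an invertible operator $S$ such that $\|S\|\|S^{-1}\|<1+\eps$ and
$S(\cl A\bar\otimes B(\ell^2))S^{-1}=\cl B\bar\otimes B(\ell^2)$.
\end{corollary}
\textbf{Proof} Let $\phi:\Lat(\cl A)\to\Lat(\cl B)$ be an isomorphism. A $*$ isomorphism of
separably acting von Neumann algebras becomes spatial after infinite ampliation. So
$L^\infty\mapsto\phi(L)^\infty$ preserves multiplicity, and Theorem \ref{similarity} gives (iii).
The entries of $S$ and $S^{-1}$ lie respectively in the bimodules
$$\{T:\phi(L)^\bot TL=0\text{ for all }L\},\qquad\{T:L^\bot T\phi(L)=0\text{ for all }L\}.$$
Taking first rows and columns, as in the proof of Theorem \ref{weak}, we see that these form a weak*
Morita context. Conversely, (ii) implies (i) by \cite[Theorem 4.1]{ele}, and (iii) implies (i)
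because similar algebras have isomorphic lattices. $\qquad\Box$

\begin{corollary}\label{last}
(i) A separably acting CSL $\cl S$ with no nonzero Boolean interval is similar to every separably
acting CSL isomorphic to it. In particular it is similar to $\cl S^\infty$.

(ii) Two CSL's on a separable space whose Hausdorff distance is less than $1/4$ are similar.

\noindent In both cases the similarity can be chosen with condition number arbitrarily close to $1$.
\end{corollary}
\textbf{Proof} In (i) the multiplicity condition is vacuous. In (ii), distinct commuting projections
are at distance $1$. So each $L$ in the first lattice is within $1/4$ of a unique $\phi(L)$ in the
second, and $\phi$ is a bijection. If $L\le M$, the projection $\phi(M)^\bot\phi(L)$ has norm less
than $1/2$ and hence vanishes. The same applies to $\phi^{-1}$. So $\phi$ is a lattice isomorphism,
and it satisfies Theorem \ref{similarity}(v) with $W=I$. $\qquad\Box$

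\begin{remark}
Part (i) applies to the lattice of increasing subsets of $\{0,1\}^{\mathbb N}$ with the fair coin
measure, whose algebra contains no nonzero compact operator \cite{wag}. Indeed, let $L_n$ be the
projection of the set $\{x_n=1\}$. Changing the $n$th coordinate from $0$ to $1$ defines a partial
isometry $T_n=L_nT_nL_n^\bot$ in the algebra. A Boolean interval $E$ satisfies $ET_nE=0$ for all
$n$. On the other hand, approximation by cylinder sets shows that $ET_nE\neq0$ for large $n$ if
$E\neq0$.

For nests, Davidson's theorem gives in addition a similarity which is a compact perturbation of a
unitary. Theorem \ref{similarity} makes no assertion about compactness.
\end{remark}

\end{document}
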